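# A short proof of the local–global conjecture for scheduling with cost $\sum w_jC_j^\beta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that job $i$ should precede job $j$ whenever the two are adjacent. Bansal, Dürr, Thang and Vásquez conjectured that $i$ then precedes $j$ in every schedule minimizing $\sum w_jC_j^\beta$, and proved this for $\beta\ge1$. We give a short proof of their theorem. Its analytic part consists of one scaling identity and the monotonicity of the chord slopes of a convex function. With one more lemma we also prove the conjecture for $0<\beta<1$.

## 1. Statement and previous work

Jobs run on one machine from time $0$, without preemption or idle time. Job $x$ has length $p_x>0$, weight $w_x\ge0$ and Smith ratio $\rho_x=w_x/p_x$. Fix $\beta>0$ and put $f(t)=t^\beta$. A schedule with completion times $C_x$ costs $\sum_x w_xf(C_x)$.

Fix two jobs $i,j$ and write $p=p_i$, $q=p_j$. If they run consecutively from time $t$, the cost of the order $ji$ minus that of $ij$ is
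$$L(t)=w_jf(t+q)-w_if(t+p)+(w_i-w_j)f(t+p+q).$$
Following [1], we write

- $i\prec_\ell j$ (*local precedence*) if $L(t)>0$ for all $t\ge0$;
- $i\prec_g j$ (*global precedence*) if $i$ precedes $j$ in every optimal schedule of every instance containing both jobs.

**Theorem.** *For every $\beta>0$, we have $i\prec_\ell j$ if and only if $i\prec_g j$.*

**Previous results.** The case $\beta=1$ is Smith's rule [5]. Sen, Dileepan and Ruparel [4] gave the rule that $i\prec_g j$ when $p\le q$ and $w_i>w_j$. Höhn and Jacobs [2] obtained global precedence rules for $\beta=2$, including one conjectured by Mondal and Sen [3]. Vásquez [6] proved the analogue of the Theorem for maximizing $\sum w_x/C_x$.

The Theorem is the local–global conjecture of Bansal, Dürr, Thang and Vásquez [1]. Their main result is the case $\beta\ge1$ [1, Theorem 2]. For $0<\beta<1$ they proved the conjecture when $p\le q$, and when $w_i/w_j\ge(p/q)^{2-\beta}$ [1, Theorems 1 and 3]. I know of no other proof for all $\beta\ge1$, and of no resolution of the remaining case.

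**What is new.**

1. *A simpler proof for $\beta\ge1$ (Sections 2 and 3).* The proof in [1] rests on six lemmas and a corollary (Lemmas 2–7 and Corollary 1 there). These involve log-concavity, log-convexity and the monotonicity of several ratios of differences. We need none of them. Identity (3) below writes the cost of an adjacent exchange so that the required comparison holds term by term, with explicit multipliers that are visibly monotone. The case $p\le q$ reduces to the rule of [4] and one linear identity.
2. *The remaining case $0<\beta<1$ (Section 4).* This also removes the extra hypothesis from [1, Theorem 3].

We retain three ideas from [1]: the split according to whether $p\le q$, the competing schedules in that case, and, for $p>q$, taking a weighted sum of the inequalities obtained by postponing $j$. No outside result on scheduling is used, and ties among lengths, weights or ratios are allowed.

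## 2. Setup

The implication $i\prec_g j\Rightarrow i\prec_\ell j$ is immediate. The instance $\{i,j\}$ gives $L(0)>0$. For $t>0$, add a third job of length $t$ and of weight so large that it comes first in every optimal schedule. This gives $L(t)>0$.

For the converse, assume that $i\prec_\ell j$ and, for a contradiction, that some optimal schedule contains a segment $jBi$. Let the segment start at time $a$, and label the jobs of $B$ as $1,\dots,k$ in order. Since $L(a)>0$, we have $k\ge1$. Put
$$t_h=a+p_1+\dots+p_h,\qquad b=t_k.$$
We only rearrange this segment, which leaves all other completion times unchanged. Let $F(S)$ be the cost of an arrangement $S$ of the segment, started at time $a$. By optimality, $F(jBi)\le F(S)$ for every $S$.

Let $\mu(z)$ be the slope of the chord of $f$ over $[1-z,1]$:
$$\mu(z)=\frac{1-(1-z)^\beta}{z}\quad(0<z\le1),\qquad \mu(0)=\beta .$$
This function is positive and continuous on $[0,1]$. Since $f$ is homogeneous,
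$$f(T)-f(T-d)=d\,T^{\beta-1}\mu(d/T)\qquad(0<d\le T).\tag{1}$$

## 3. Proof for $\beta\ge1$

### Case 1: $p\le q$

This case works for any increasing $f$.

If $w_i\ge w_j$, exchange $i$ and $j$. No job of $B$ is delayed, so
$$F(jBi)-F(iBj)\ \ge\ w_jf(a+q)-w_if(a+p)+(w_i-w_j)f(b+p+q)\ \ge\ L(a)>0,$$
a contradiction.

If $w_i<w_j$, use the identity
$$w_jF(jBi)-w_iF(iBj)-(w_j-w_i)F(ijB)=w_jL(a)+\sum_{h=1}^k w_hL(t_h).\tag{2}$$
To check it, note that job $h$ completes at times $t_h+q$, $t_h+p$ and $t_h+p+q$ in the three arrangements, so it contributes $w_hL(t_h)$. For jobs $i$ and $j$, the two terms $w_iw_jf(b+p+q)$ cancel, and what remains is $w_jL(a)$.

The right side of (2) is positive, while optimality makes the left side at most $0$. This is a contradiction.

### Case 2: $p>q$

Let two adjacent jobs $x,y$ occupy an interval ending at time $T$. By (1), changing their order from $xy$ to $yx$ changes the cost by
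$$p_xp_y\,T^{\beta-1}\Big[\rho_x\,\mu\Big(\frac{p_y}{T}\Big)-\rho_y\,\mu\Big(\frac{p_x}{T}\Big)\Big].\tag{3}$$
For $(x,y)=(i,j)$ this is always positive. Letting $T\to\infty$ in the bracket gives $\rho_i\ge\rho_j$.

For $0\le h\le k$ put
$$J_h=F(1,\dots,h,\,j,\,h+1,\dots,k,\,i),\qquad I_h=F(1,\dots,h,\,i,\,h+1,\dots,k,\,j).$$
Thus $J_0$ is the optimal cost, and $J_k-I_k=L(b)>0$. For $h\ge1$, formula (3) gives
$$
\begin{aligned}
I_h-I_{h-1}&=p\,p_h\,(t_h+p)^{\beta-1}\Big[\rho_i\,\mu\Big(\frac{p_h}{t_h+p}\Big)-\rho_h\,\mu\Big(\frac{p}{t_h+p}\Big)\Big],\\
J_h-J_{h-1}&=q\,p_h\,(t_h+q)^{\beta-1}\Big[\rho_j\,\mu\Big(\frac{p_h}{t_h+q}\Big)-\rho_h\,\mu\Big(\frac{q}{t_h+q}\Big)\Big].
\end{aligned}
$$
Since $f$ is convex, the chord slope $\mu$ is nonincreasing. Also
$$\rho_i\ge\rho_j,\qquad \frac{p_h}{t_h+p}\le\frac{p_h}{t_h+q},\qquad \frac{p}{t_h+p}\ge\frac{q}{t_h+q}.$$
So the first bracket is at least the second, term by term. Hence
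$$I_h-I_{h-1}\ \ge\ r_h\,(J_h-J_{h-1}),\qquad\text{where}\quad r_h=\frac pq\Big(1+\frac{p-q}{t_h+q}\Big)^{\beta-1}.$$
Clearly $r_1\ge\dots\ge r_k\ge1$. Set $r_{k+1}=1$, sum by parts, and use $J_h\ge J_0$:
$$I_k-I_0\ \ge\ \sum_{h=1}^k r_h(J_h-J_{h-1})=(J_k-J_0)+\sum_{h=1}^k(r_h-r_{h+1})(J_h-J_0)\ \ge\ J_k-J_0 .$$
Therefore $J_0-I_0\ge J_k-I_k>0$, contradicting optimality. This proves the Theorem for $\beta\ge1$. ∎

## 4. Proof for $0<\beta<1$

Case 1 applies unchanged, so assume $p>q$. We show that $jBi$ costs more than a weighted average of $Bij$ and $iBj$. Put $\gamma=(1-\beta)/2$.

**Lemma.** *On $[0,1]$, the function $e^{-\gamma z}\mu(z)$ is nondecreasing and the function $(1-z)^\gamma\mu(z)$ is nonincreasing.*

*Proof.* By the binomial series, $\mu(z)=\sum_{n\ge0}m_nz^n$ on $[0,1)$, where $m_0=\beta$ and $m_{n+1}=\frac{n+1-\beta}{n+2}\,m_n>0$. Thus
$$\frac{(n+1)m_{n+1}}{m_n}=\frac{n+1}{n+2}\,(n+1-\beta)=n+\frac{1-(n+1)\beta}{n+2}.$$
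The middle expression is at least $\gamma$, and the last is at most $n+\gamma$. Multiplying by $m_nz^n$ and summing gives
$$\gamma\mu\le\mu'\le z\mu'+\gamma\mu .$$
These inequalities give the two claims on $[0,1)$, and continuity extends them to $z=1$. ∎

### Three estimates

Define
$$\kappa=\frac{p-q}{p},\qquad c(t)=\Big(\frac{t+p}{t+p+q}\Big)^{\gamma},\qquad \theta=\kappa\,c(b).$$
The function $c$ is increasing, and $0<\theta<1$. For $0\le t\le b$, identity (1), the first part of the Lemma and the bound $e^{-x}\le1/(1+x)$ for $x\ge 0$ give
$$\frac{f(t+p)-f(t+q)}{f(t+p)-f(t)}=\kappa\,\frac{\mu\big(\frac{p-q}{t+p}\big)}{\mu\big(\frac{p}{t+p}\big)}\le\kappa\,e^{-\gamma q/(t+p)}\le\kappa\,c(t)\le\theta.\tag{4}$$

For $0<x<y$, let $s(x,y)=\frac{f(y)-f(x)}{y-x}$. By (1),
$$(xy)^\gamma s(x,y)=(x/y)^\gamma\,\mu(1-x/y).$$
By the second part of the Lemma, this is a nondecreasing function of $x/y$. Hence, for $0<u<v$,
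$$\frac{s(x,y)}{s(u,v)}\ge\Big(\frac{uv}{xy}\Big)^\gamma\qquad\text{whenever }\ \frac xy\ge\frac uv .$$
We apply this twice:
$$\frac{f(a+p)-f(a+q)}{f(a+p+q)-f(a+q)}=\kappa\,\frac{s(a+q,\,a+p)}{s(a+q,\,a+p+q)}\ \ge\ \frac{\kappa}{c(a)},\tag{5}$$
$$\frac{f(b+p+q)-f(a+p+q)}{f(b+p)-f(a+p)}=\frac{s(a+p+q,\,b+p+q)}{s(a+p,\,b+p)}\ \ge\ c(a)\,c(b).\tag{6}$$

### The comparison

The inequality $L(a)>0$ can be rewritten as
$$(w_i-w_j)\big(f(a+p+q)-f(a+q)\big)>w_i\big(f(a+p)-f(a+q)\big).$$
By (5), it implies $w_i-w_j\ge w_i\kappa/c(a)$. Combining this with (6) gives
$$(w_i-w_j)\big(f(b+p+q)-f(a+p+q)\big)\ \ge\ \theta\,w_i\big(f(b+p)-f(a+p)\big).\tag{7}$$

Now consider
$$D=F(jBi)-\theta F(Bij)-(1-\theta)F(iBj).$$
A job $h$ of $B$ contributes
$$w_h\Big[\theta\big(f(t_h+p)-f(t_h)\big)-\big(f(t_h+p)-f(t_h+q)\big)\Big],$$
which is nonnegative by (4). Jobs $i$ and $j$ together contribute
$$L(a)+(w_i-w_j)\big(f(b+p+q)-f(a+p+q)\big)-\theta\,w_i\big(f(b+p)-f(a+p)\big),$$
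which is at least $L(a)$ by (7). Thus $D\ge L(a)>0$, whereas optimality gives $D\le0$. This completes the proof of the Theorem. ∎

**Remark.** In every case we used $L(t)>0$ only for $t\ge a$. So for every $\beta>0$, if $L>0$ on $[\tau,\infty)$, then no optimal schedule starts $j$ at or after time $\tau$ and runs $i$ later. With global precedence read as a statement about optimal schedules, this also settles the entry marked "Open" in the table of [1, Section 7].
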